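\documentclass[leqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Eb}{\mathbb{E}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\RE}{Re}
\numberwithin{equation}{section}

\title[A short proof of well-posedness for NLS with non-zero far-field]{A short proof of finite energy well-posedness for nonlinear Schr\"odinger equations with non-zero far-field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 35Q55; Secondary: 35B30}
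\keywords{nonlinear Schr\"odinger equation, Gross--Pitaevskii equation, energy space, well-posedness}

\begin{document}

\begin{abstract}
Antonelli, Hientzsch and Marcati proved that nonlinear Schr\"odinger equations with non-vanishing conditions at infinity are locally well-posed in the energy space in dimensions two and three, under Kato-type assumptions on the nonlinearity. We give a short proof of their theorem, which is the same in every dimension. Uniqueness, conservation of the Hamiltonian, continuous dependence and persistence of regularity are all derived from one stability estimate at the level of $L^2$. Solutions are also shown to be global whenever the potential energy density is bounded from below.
\end{abstract}

\maketitle

\section{Introduction}

We consider the Cauchy problem for the equation
\begin{equation}\label{eq:NLS}
 i\partial_t\psi=-\frac12\Delta\psi+f(|\psi|^2)\psi,\qquad x\in\R^d,
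\end{equation}
where $f(1)=0$ and $|\psi|$ approaches $1$ at spatial infinity. Its Hamiltonian is
\begin{equation}\label{eq:H}
 \Hc(\psi)=\int_{\R^d}\frac12|\nabla\psi|^2+F(|\psi|^2)\dd x,
 \qquad F(\rho)=\int_1^\rho f(s)\dd s.
\end{equation}
The model case $f(\rho)=\rho-1$ is the Gross--Pitaevskii equation of Bose--Einstein condensation. States of finite energy do not form a vector space, and the difference of two nearby states need not belong to $L^2$. This is the main obstacle to applying the classical $H^1$ theory.

\subsection{Previous well-posedness results}
The Gross--Pitaevskii equation was solved on the line by Zhidkov, see \cite{Zhidkov}, and in $1+H^1$ for $d=2,3$ by B\'ethuel and Saut \cite{BS}. G\'erard \cite{Gerard} made the full energy space a metric space and proved global well-posedness in it for $d=2,3$. Gallo \cite{Gallo} treated general defocusing $f\in C^3$ in affine spaces $\varphi+H^1$, and Miyazaki \cite{Miyazaki} lowered the regularity to $C^2$.

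Antonelli, Hientzsch and Marcati \cite{AHM} reached the generality of Kato's $H^1$ theory \cite{Kato}, with continuous dependence in the metric of the energy space. To our knowledge theirs is the only proof of this result. It treats $d=2$ and $d=3$ separately, splits the nonlinearity by cut-off functions, and uses the affine structure of the energy space for $d=3$. Continuous dependence comes from estimates in an auxiliary distance, followed by a study of the difference of the differentiated nonlinearities. Conservation of $\Hc$ is then obtained by approximation with more regular solutions. The proof below needs none of these steps.

\subsection{Local well-posedness results}
The hypotheses are those of \cite{AHM}, stated for any $d\ge1$.

\begin{assumption}\label{ass:N}
The function $f\in C([0,\infty))\cap C^1((0,\infty))$ is real-valued and $f(1)=0$. For some $\alpha>0$ with $(d-2)\alpha<2$,
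\[
 |f(\rho)|+|\rho f'(\rho)|\le C(1+\rho^\alpha)\qquad\text{for all }\rho>0.
\]
\end{assumption}

The energy space is
\[
 \Eb=\{\psi\in L^1_{\rm loc}(\R^d):\En(\psi)<\infty\},\qquad
 \En(\psi)=\int_{\R^d}|\nabla\psi|^2+\bigl||\psi|-1\bigr|^2\dd x,
\]
with the metric
\[
 d_{\Eb}(\psi,\phi)=\|\psi-\phi\|_{X^1+H^1}+\bigl\||\psi|-|\phi|\bigr\|_{L^2}.
\]
Here $X^1=\{g\in L^\infty:\nabla g\in L^2\}$ has the norm $\|g\|_{L^\infty}+\|\nabla g\|_{L^2}$. A \emph{solution} on an interval $I$ is a function $\psi\in C(I;\Eb)$ that satisfies \eqref{eq:NLS} in the sense of distributions. By Lemma \ref{lem:solution} this is equivalent to the Duhamel formulation.

\begin{theorem}\label{thm:local}
Let $d\ge1$, let $f$ satisfy Assumption \ref{ass:N}, and let $\psi_0\in\Eb$.
\begin{enumerate}[\rm(1)]
\item There is a unique maximal solution $\psi\in C([0,T^*);\Eb)$ with $\psi(0)=\psi_0$, where $T^*=T^*(\psi_0)>0$. If $T^*<\infty$, then $\En(\psi(t))\to\infty$ as $t\nearrow T^*$.
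\item $\psi-\psi_0\in C([0,T^*);H^1)$.
\item For every $T>0$ the set $\{\psi_0\in\Eb:T^*(\psi_0)>T\}$ is open, and $\psi_0\mapsto\psi$ is continuous from this set to $C([0,T];\Eb)$.
\item $\Hc(\psi(t))=\Hc(\psi_0)$ for all $t\in[0,T^*)$.
\item If $\Delta\psi_0\in L^2$, then $\Delta\psi$ and $\partial_t\psi$ belong to $C([0,T^*);L^2)$.
\end{enumerate}
\end{theorem}

For $d=2,3$ this is \cite[Theorem 1.3]{AHM}. Negative times are covered by the symmetry $\psi(t)\mapsto\overline{\psi}(-t)$. We do not discuss the Lipschitz dependence that \cite{AHM} obtains for smoother $f$.

\subsection{Global well-posedness results}
\begin{theorem}\label{thm:global}
Let $d\ge1$ and let $f$ satisfy Assumption \ref{ass:N}. If $F(\rho)\ge-C(1+\rho)$ for some $C>0$ and all $\rho\ge0$, then $T^*(\psi_0)=\infty$ for every $\psi_0\in\Eb$.
\end{theorem}

This contains Theorems 1.6 and 1.7 of \cite{AHM}. Both assume $f'(1)>0$. The first requires $F\ge0$. The second, for $d=3$, requires among other things that $F>0$ on $(1,\infty)$ and that the datum has additional decay. In either case $F$ is bounded from below. For smoother $f$, global results with $F$ bounded from below go back to \cite{Gallo}. For $d=1$ and $f\in C^2$, Athanassoulis \cite{Ath} recently allowed $F\ge-C(1+\rho^2)$.

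We now describe the proofs and the origin of their ingredients. Since $|\psi|-1\in H^1$ for $\psi\in\Eb$, the nonlinearity obeys the same Lipschitz bound as in the $H^1$ theory. This gives existence by Kato's fixed point argument \cite{Kato}, as in \cite{AHM}, once G\'erard's description \cite{Gerard} of the free flow is available. It also gives a standard $L^2$ stability estimate, Lemma \ref{lem:stability}. The simplification lies in applying this estimate to three pairs of functions.
\begin{enumerate}[(a)]
\item Comparing $\psi$ with its time translates shows that its increments of step $h$ are $o(h^{1/2})$. The Hamiltonian of a time average of $\psi$ varies by a term quadratic in these increments, divided by $h$. Conservation of $\Hc$ follows. This argument is modelled on the commutator estimate of Constantin, E and Titi \cite{CET} for the Euler equations. A different direct approach to conservation laws, through the differentiated Duhamel formula, is due to Ozawa \cite{Ozawa}; see also \cite{Miyazaki,MMO}.
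\item If $\psi_0^n\to\psi_0$, we compare the solution $\psi_n$ with $\psi+e^{\frac i2t\Delta}(\psi_0^n-\psi_0)$, which has the same initial value. The error tends to zero by dominated convergence. Conservation of $\Hc$ then turns weak convergence of the gradients into strong convergence, a classical device \cite[Section 3.3]{Cazenave}.
\item Comparing $\psi$ with the constant function $t\mapsto\psi_0$ starts the proof of (5). As in \cite{Kato}, we estimate $\partial_t\psi$ first and recover $\Delta\psi$ from the equation.
\end{enumerate}
Theorem \ref{thm:global} follows from a renormalized form of the continuity equation for $|\psi|^2$, in the spirit of \cite{DL}. The argument of \cite{Ath} uses the continuity equation in another way. Apart from textbook facts on Sobolev spaces, the only result we quote is the Strichartz estimate.

\subsection{Outline of the paper}
Section \ref{sec:prelim} contains the facts needed about the energy space, the linear propagator and the nonlinearity. Theorem \ref{thm:local} is proved in Section \ref{sec:local} and Theorem \ref{thm:global} in Section \ref{sec:global}.

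\subsection{Notations}
We write $\|\cdot\|_p$ for the norm of $L^p(\R^d)$ and $\langle u,v\rangle=\RE\int u\overline v\dd x$, extended to $H^{-1}\times H^1$. We set $U(t)=e^{\frac i2t\Delta}$ and
\begin{gather*}
 \Nc(z)=f(|z|^2)z,\qquad m(z)=\bigl||z|-1\bigr|,\\
 Z(\psi)=\En(\psi)^{1/2},\qquad V(\psi)=\int_{\R^d}F(|\psi|^2)\dd x.
\end{gather*}
The following exponents and spaces are fixed throughout:
\[
 r=2\alpha+2,\qquad \sigma=\frac d2-\frac dr,\qquad q=\frac2\sigma,\qquad
 B=L^2\cap L^r,\qquad B'=L^2+L^{r'}.
\]
Assumption \ref{ass:N} gives $0<\sigma<1$, so $2<q<\infty$. By Sobolev embedding, duality and interpolation,
\begin{equation}\label{eq:sobolev}
 H^\sigma\subset B,\qquad B'\subset H^{-\sigma},\qquad
 \|v\|_B\le C\|v\|_2^{1-\sigma}\|v\|_{H^1}^\sigma.
\end{equation}
We also use the identity $\|v\|_{H^{s+1}}^2=\|v\|_{H^s}^2+\|\nabla v\|_{H^s}^2$ and its consequence
\begin{equation}\label{eq:H1}
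 \|v\|_{H^1}\le\|v\|_{H^{-1}}+2\|\nabla v\|_2.
\end{equation}
Constants may depend on $d$ and $f$. If $I$ is a compact interval and $Y$ a metric space, then $u_n\to u$ in $C(I;Y)$ exactly when $u_n(t_n)\to u(t)$ for all $t_n\to t$. In particular, composition with a continuous map preserves this convergence.

\section{The energy space and the linear propagator}\label{sec:prelim}

\subsection{The energy space}
\begin{lemma}\label{lem:space}
Let $\psi\in\Eb$ and $v\in H^1$.
\begin{enumerate}[\rm(i)]
\item One has $\psi\in X^1+H^1$, $\|m(\psi)\|_{H^1}\le Z(\psi)$ and $Z(\psi+v)\le Z(\psi)+\|v\|_{H^1}$.
\item If $\psi_n\to\psi$ in $\Eb$, then $\psi_n\to\psi$ in $L^2_{\rm loc}$, $\nabla\psi_n\to\nabla\psi$ in $L^2$, and $m(\psi_n)\to m(\psi)$ in $B$. In particular, $Z$ is continuous.
\item The map $(\psi,v)\mapsto\psi+v$ is continuous from $\Eb\times H^1$ to $\Eb$.
\end{enumerate}
\end{lemma}

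\begin{proof}
(i) Let $\Pi$ be the projection of $\C$ onto the closed unit disc. It is Lipschitz and $|z-\Pi(z)|\le m(z)$, so $\Pi(\psi)\in X^1$ and $\psi-\Pi(\psi)\in H^1$. The two inequalities hold because $m$ is $1$-Lipschitz.

(ii) The first two limits follow from convergence in $X^1+H^1$. Since $|m(\psi_n)-m(\psi)|\le\bigl||\psi_n|-|\psi|\bigr|$, the sequence $m(\psi_n)$ converges in $L^2$. It is bounded in $H^1$ by (i), and so it converges in $B$ by \eqref{eq:sobolev}.

(iii) Let $\psi_n\to\psi$ in $\Eb$ and $v_n\to v$ in $H^1$. Clearly $(\psi_n+v_n)-(\psi+v)\to0$ in $X^1+H^1$. With $g_n=|\psi_n+v|-|\psi_n|$ and $g=|\psi+v|-|\psi|$,
\[
 \bigl||\psi_n+v_n|-|\psi+v|\bigr|\le|v_n-v|+\bigl||\psi_n|-|\psi|\bigr|+|g_n-g|.
\]
We have $|g_n|\le|v|$, and by (ii) every subsequence has a further subsequence along which $g_n\to g$ a.e. Dominated convergence gives $g_n\to g$ in $L^2$.
\end{proof}

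\subsection{The linear propagator and Strichartz estimates}
The group $U(t)$ acts on tempered distributions. The next lemma is a form of \cite[Lemma 3]{Gerard}.

\begin{lemma}\label{lem:free}
If $g\in X^1+H^1$, then $t\mapsto U(t)g-g$ belongs to $C(\R;H^1)$, and $\|U(t)g-g\|_{H^1}\le C\|\nabla g\|_2$ for $|t|\le1$.
\end{lemma}

\begin{proof}
The function $U(t)g-g=\frac i2\int_0^tU(s)\Delta g\dd s$ is continuous in $H^{-1}$, with norm at most $|t|\|\nabla g\|_2$. Its gradient $(U(t)-1)\nabla g$ is continuous in $L^2$, with norm at most $2\|\nabla g\|_2$. Apply \eqref{eq:H1}.
\end{proof}

Let $I=[a,b]$. For $w\in C(I;H^1)$ and $G\in C(I;H^{-1})$, differentiation of $U(-t)w(t)$ shows that the equation $i\partial_tw+\frac12\Delta w=G$ is equivalent to
\begin{equation}\label{eq:duhamel}
 w(t)=U(t-a)w(a)-i\int_a^tU(t-s)G(s)\dd s.
\end{equation}
Define
\[
 S(I)=L^\infty(I;L^2)\cap L^q(I;B),\qquad N(I)=L^1(I;L^2)+L^{q'}(I;L^{r'}).
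\]
The Strichartz estimates for the admissible pairs $(\infty,2)$ and $(q,r)$ give the following; see \cite[Theorem 2.3.3]{Cazenave}.

\begin{lemma}\label{lem:strichartz}
Let $|I|\le1$, $w(a)\in L^2$ and $G\in N(I)$. Then \eqref{eq:duhamel} defines a function $w\in C(I;L^2)$, and
\[
 \|w\|_{S(I)}\le C\bigl(\|w(a)\|_2+\|G\|_{N(I)}\bigr),
\]
with $C$ independent of $I$.
\end{lemma}

Since $1/q'-1/q=1-\sigma$, H\"older's inequality in time yields
\begin{equation}\label{eq:gain}
 \|G\|_{N(I)}\le C\|G\|_{L^{q'}(I;B')}\le C|I|^{1-\sigma}\|G\|_{L^q(I;B')}
 \qquad\text{for }|I|\le1.
\end{equation}

\subsection{The nonlinearity}
The function $\Nc$ is continuous on $\C$ and $C^1$ away from $0$, where $|D\Nc(z)|\le C(1+|z|^{r-2})$. Integrating along a segment and using $|z|\le1+m(z)$, we get
\begin{equation}\label{eq:ptlip}
 |\Nc(z)-\Nc(z')|\le C\bigl(1+m(z)^{r-2}+m(z')^{r-2}\bigr)|z-z'|.
\end{equation}
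Both $\Nc(z)$ and $F(|z|^2)$ vanish on the unit circle, and the gradient of $z\mapsto F(|z|^2)$ is $2\Nc(z)$. Comparison of $z$ with a nearest point of the circle therefore gives
\begin{equation}\label{eq:ptbound}
 |\Nc(z)|\le C\bigl(m(z)+m(z)^{r-1}\bigr),\qquad
 |F(|z|^2)|\le C\bigl(m(z)^2+m(z)^r\bigr).
\end{equation}

\begin{lemma}\label{lem:N}
Let $\psi,\phi\in\Eb$ with $Z(\psi),Z(\phi)\le R$.
\begin{enumerate}[\rm(i)]
\item $\|\Nc(\psi)\|_{B'}\le C_R$. If $\psi-\phi\in B$, then $\|\Nc(\psi)-\Nc(\phi)\|_{B'}\le C_R\|\psi-\phi\|_B$.
\item If $\nabla\psi\in B$, then
\[
 \|\nabla\Nc(\psi)\|_{B'}\le C_R\|\nabla\psi\|_B,\qquad
 \|\Nc(\psi)\|_{H^{1-\sigma}}\le C_R(1+\|\nabla\psi\|_B).
\]
\item The maps $\Nc:\Eb\to B'$ and $V,\Hc:\Eb\to\R$ are continuous.
\item For $v\in H^1$,
\begin{equation}\label{eq:dV}
 V(\psi+v)-V(\psi)=2\int_0^1\langle\Nc(\psi+sv),v\rangle\dd s.
\end{equation}
Thus $V$ and $\Hc$ are $C^1$ on the affine space $\psi+H^1$. Their differentials at $\psi$ are $2\Nc(\psi)$ and $-\Delta\psi+2\Nc(\psi)$.
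\end{enumerate}
\end{lemma}

\begin{proof}
(i) By Lemma \ref{lem:space}(i), $m(\psi)$ and $m(\phi)$ have norm at most $CR$ in $B$. Use \eqref{eq:ptlip}, \eqref{eq:ptbound} and H\"older's inequality $\|g^{r-2}w\|_{r'}\le\|g\|_r^{r-2}\|w\|_r$ for $g\ge0$.

(ii) Apply (i) with $\phi=\psi(\cdot+y)$, for which $\|\psi-\phi\|_B\le|y|\|\nabla\psi\|_B$. The difference quotients of $\Nc(\psi)$ are then bounded in the reflexive space $B'$, which gives the first estimate. The second follows because $\Nc(\psi)$ and its gradient are now controlled in $B'\subset H^{-\sigma}$.

(iii) Let $\psi_n\to\psi$ in $\Eb$. By Lemma \ref{lem:space}(ii), every subsequence has a further subsequence along which $\psi_n\to\psi$ a.e.\ and $m(\psi_n)\le g$ for a fixed $g\in B$. By \eqref{eq:ptbound} and dominated convergence, $\Nc(\psi_n)\to\Nc(\psi)$ in $L^2(\{g\le1\})$ and in $L^{r'}(\{g>1\})$, and $F(|\psi_n|^2)\to F(|\psi|^2)$ in $L^1$.

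(iv) Integrate the corresponding pointwise identity in $x$. By (i), Fubini's theorem applies, and the differential is continuous on $\psi+H^1$.
\end{proof}

\section{Local well-posedness}\label{sec:local}

\subsection{Stability, existence and uniqueness}
\begin{lemma}\label{lem:solution}
Let $\psi$ be a solution on $I=[0,T]$ with $\psi(0)=\psi_0$. Then
\[
 \psi-\psi_0\in C(I;H^1)\cap C^1(I;H^{-1}),
\]
and
\begin{equation}\label{eq:mild}
 \psi(t)=U(t)\psi_0-i\int_0^tU(t-s)\Nc(\psi(s))\dd s.
\end{equation}
Conversely, every $\psi\in C(I;\Eb)$ satisfying \eqref{eq:mild} is a solution.
\end{lemma}

\begin{proof}
By Lemmas \ref{lem:space}(ii) and \ref{lem:N}(iii), $G=\frac i2\Delta\psi-i\Nc(\psi)$ belongs to $C(I;H^{-1})$. The equation gives $\psi(t)-\psi_0=\int_0^tG\dd s$, so $\psi-\psi_0\in C^1(I;H^{-1})$. Its gradient is continuous in $L^2$, so $\psi-\psi_0\in C(I;H^1)$ by \eqref{eq:H1}. By Lemma \ref{lem:free}, formula \eqref{eq:duhamel} applies to $w=\psi-U(t)\psi_0$, which is \eqref{eq:mild}. The converse follows by differentiating \eqref{eq:mild}.
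\end{proof}

\begin{lemma}[Stability]\label{lem:stability}
Let $I=[a,b]$ with $|I|\le T$, and let $\psi_1,\psi_2\in C(I;\Eb)$ satisfy $Z(\psi_j(t))\le R$ on $I$. Suppose that $w=\psi_1-\psi_2\in C(I;H^1)$ and
\[
 i\partial_tw+\tfrac12\Delta w=\Nc(\psi_1)-\Nc(\psi_2)+e,\qquad e\in C(I;B').
\]
Then $\|w\|_{S(I)}\le C_{R,T}\bigl(\|w(a)\|_2+\|e\|_{N(I)}\bigr)$.
\end{lemma}

\begin{proof}
The left side is finite because $H^1\subset B$. Let $J=[a',b']\subset I$ with $|J|\le1$. Lemma \ref{lem:strichartz}, \eqref{eq:gain} and Lemma \ref{lem:N}(i) give
\[
 \|w\|_{S(J)}\le C\|w(a')\|_2+C\|e\|_{N(I)}+C_R|J|^{1-\sigma}\|w\|_{S(J)}.
\]
The last term is absorbed when $C_R|J|^{1-\sigma}\le\frac12$. Iterate over a partition of $I$ into such intervals, whose number is bounded in terms of $R$ and $T$.
\end{proof}

\begin{proposition}\label{prop:existence}
For every $R>0$ there are $\tau(R)\in(0,1]$ and $R'>0$ with the following property. If $Z(\psi_0)\le R$, there is a solution on $I=[0,\tau(R)]$ with $\psi(0)=\psi_0$, $Z(\psi(t))\le R'$ on $I$, and $\nabla\psi\in S(I)$. Moreover, two solutions on any interval $[0,T]$ with the same initial value coincide.
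\end{proposition}

\begin{proof}
\textbf{Existence.} Let $I=[0,\tau]$ with $\tau\le1$, and set
\[
 K=\{u\in S(I):\|u\|_{S(I)}+\|\nabla u\|_{S(I)}\le1\}.
\]
This set is closed in $S(I)$, since the bound on the gradient passes to weak-$*$ limits. For $u\in K$ define
\[
 \psi_u(t)=U(t)\psi_0+u(t),\qquad \Phi(u)(t)=-i\int_0^tU(t-s)\Nc(\psi_u(s))\dd s.
\]
Lemmas \ref{lem:space}(i) and \ref{lem:free} give $Z(\psi_u(t))\le R':=CR+1$ for a.e.\ $t$. Lemma \ref{lem:strichartz} gives $\|\nabla\psi_u\|_{S(I)}\le CR+1$. By Lemma \ref{lem:N}(i),(ii), both $\Nc(\psi_u)$ and $\nabla\Nc(\psi_u)$ have norm at most $C_R$ in $L^q(I;B')$. Hence, by Lemma \ref{lem:strichartz} and \eqref{eq:gain}, $\Phi(u)\in C(I;H^1)$ and
\begin{align*}
 \|\Phi(u)\|_{S(I)}+\|\nabla\Phi(u)\|_{S(I)}&\le C_R\tau^{1-\sigma},\\
 \|\Phi(u)-\Phi(v)\|_{S(I)}&\le C_R\tau^{1-\sigma}\|u-v\|_{S(I)}
\end{align*}
for $u,v\in K$, where the second line uses the Lipschitz bound of Lemma \ref{lem:N}(i). If $C_R\tau^{1-\sigma}\le\frac12$, then $\Phi$ is a contraction of $K$. Its fixed point $u$ lies in $C(I;H^1)$. So $\psi_u\in C(I;\Eb)$ by Lemmas \ref{lem:free} and \ref{lem:space}(iii), and $\psi_u$ satisfies \eqref{eq:mild}.

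\textbf{Uniqueness.} By Lemma \ref{lem:solution}, two solutions with the same initial value differ by an element of $C([0,T];H^1)$. Apply Lemma \ref{lem:stability} with $e=0$.
\end{proof}

Gluing local solutions, we obtain a unique maximal solution $\psi$ on $[0,T^*)$. If $T^*<\infty$ and $Z(\psi(t_n))\le R$ along a sequence $t_n\nearrow T^*$, then $\psi$ extends to $t_n+\tau(R)>T^*$ for large $n$, a contradiction. This is the blow-up alternative. Covering $[0,T]$ by finitely many intervals of local existence also gives
\begin{equation}\label{eq:gradS}
 \nabla\psi\in L^q(0,T;B)\qquad\text{for all }T<T^*.
\end{equation}

\subsection{Conservation of the Hamiltonian}\label{sec:conservation}
Fix a maximal solution $\psi$, a time $T<T^*$, and $h_0>0$ with $T+h_0<T^*$. Here and in Section \ref{sec:regularity}, constants may depend on these choices but not on $h\in(0,h_0]$. For a function $g$ of time, put
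\[
 D_hg(t)=g(t+h)-g(t),\qquad g^h(t)=\frac1h\int_0^hg(t+s)\dd s.
\]
Since $\psi(\cdot+h)$ is a solution, Lemmas \ref{lem:solution} and \ref{lem:stability} give
\begin{equation}\label{eq:shift}
 \|D_h\psi\|_{S([0,T])}\le C\|\psi(h)-\psi_0\|_2.
\end{equation}
By Lemma \ref{lem:solution}, the average $\psi^h=\psi_0+(\psi-\psi_0)^h$ satisfies
\begin{equation}\label{eq:average}
 \psi^h-\psi_0\in C^1([0,T];H^1),\qquad \partial_t\psi^h=\frac{D_h\psi}{h}=(\partial_t\psi)^h,
\end{equation}
and $\psi^h-\psi\to0$ in $C([0,T];H^1)$ as $h\to0$. In particular, $Z(\psi^h(t))\le C$.

\begin{proposition}\label{prop:conservation}
$\Hc(\psi(T))=\Hc(\psi_0)$.
\end{proposition}

\begin{proof}
Let $\omega(h)=\sup_{0<s\le h}\|D_s\psi\|_{L^2(0,T;B)}$. As $s\to0$, Lemma \ref{lem:solution} gives
\[
 \|\psi(s)-\psi_0\|_2^2\le\|\psi(s)-\psi_0\|_{H^{-1}}\|\psi(s)-\psi_0\|_{H^1}=O(s)\,o(1).
\]
Since $q>2$, it follows from \eqref{eq:shift} that $\omega(h)^2=o(h)$.

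Averaging \eqref{eq:NLS} in time, we find $i\partial_t\psi^h=-\frac12\Delta\psi^h+\Nc(\psi)^h$. By \eqref{eq:average}, Lemma \ref{lem:N}(iv) and $\langle i\partial_t\psi^h,\partial_t\psi^h\rangle=0$,
\[
 \frac12\frac{\mathrm d}{\mathrm dt}\Hc(\psi^h)
 =\bigl\langle-\tfrac12\Delta\psi^h+\Nc(\psi^h),\partial_t\psi^h\bigr\rangle
 =\frac1h\bigl\langle\Nc(\psi^h)-\Nc(\psi)^h,D_h\psi\bigr\rangle.
\]
Compare both $\Nc(\psi^h)$ and $\Nc(\psi)^h$ with $\Nc(\psi)$. Lemma \ref{lem:N}(i) gives, at each time,
\[
 \|\Nc(\psi^h)-\Nc(\psi)^h\|_{B'}\le\frac Ch\int_0^h\|D_s\psi\|_B\dd s.
\]
Integrating over $[0,T]$ and using the Cauchy--Schwarz inequality, we obtain
\[
 \bigl|\Hc(\psi^h(T))-\Hc(\psi^h(0))\bigr|\le C\,\frac{\omega(h)^2}{h}\longrightarrow0.
\]
The left side tends to $|\Hc(\psi(T))-\Hc(\psi_0)|$ by the continuity of $\Hc$.
\end{proof}

\subsection{Continuous dependence on the initial data}
\begin{proposition}\label{prop:continuity}
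Let $\psi_0^n\to\psi_0$ in $\Eb$, with maximal solutions $\psi_n$ and $\psi$, and let $T<T^*(\psi_0)$. Then $T^*(\psi_0^n)>T$ for large $n$, and $\psi_n\to\psi$ in $C([0,T];\Eb)$.
\end{proposition}

\begin{proof}
Let $R=1+\max_{[0,T]}Z(\psi(t))$ and $I=[0,\min\{T,\tau(R)\}]$. It suffices to prove the convergence on $I$, since the argument can then be restarted from the endpoint of $I$ with the same $R$. For large $n$ we have $Z(\psi_0^n)\le R$, so $\psi_n$ exists on $I$ and $Z(\psi_n(t))\le R'$ there.

\textbf{Step 1: comparison in $L^2$.} Define
\[
 \phi_n=\psi+U(t)(\psi_0^n-\psi_0)=\psi_0^n+v_n,\qquad
 v_n=\psi-\psi_0+(U(t)-1)(\psi_0^n-\psi_0).
\]
By Lemma \ref{lem:free}, $v_n\to\psi-\psi_0$ in $C(I;H^1)$. Thus $\phi_n\to\psi$ in $C(I;\Eb)$ by Lemma \ref{lem:space}(iii), and
\[
 e_n:=\Nc(\phi_n)-\Nc(\psi)\to0\quad\text{in }C(I;B')
\]
by Lemma \ref{lem:N}(iii). The difference $w_n=\psi_n-\phi_n=(\psi_n-\psi_0^n)-v_n$ belongs to $C(I;H^1)$, vanishes at $t=0$, and solves
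\[
 i\partial_tw_n+\tfrac12\Delta w_n=\Nc(\psi_n)-\Nc(\phi_n)+e_n.
\]
Lemma \ref{lem:stability} gives $w_n\to0$ in $C(I;L^2)$. As $\nabla w_n$ is bounded in $C(I;L^2)$, also $w_n\to0$ in $C(I;B)$ by \eqref{eq:sobolev}.

\textbf{Step 2: convergence of the gradients.} Let $t_n\to t$ in $I$. By Step 1, $\nabla\phi_n(t_n)\to\nabla\psi(t)$ strongly and $\nabla w_n(t_n)\rightharpoonup0$ weakly in $L^2$. So $\nabla\psi_n(t_n)\rightharpoonup\nabla\psi(t)$. By \eqref{eq:dV} and Lemma \ref{lem:N}(i),(iii),
\[
 V(\psi_n(t_n))=V(\phi_n(t_n))+O\bigl(\|w_n(t_n)\|_B\bigr)\longrightarrow V(\psi(t)).
\]
Proposition \ref{prop:conservation} and the continuity of $\Hc$ now give
\[
 \tfrac12\|\nabla\psi_n(t_n)\|_2^2=\Hc(\psi_0^n)-V(\psi_n(t_n))
 \longrightarrow\Hc(\psi_0)-V(\psi(t))=\tfrac12\|\nabla\psi(t)\|_2^2.
\]
The weak convergence is therefore strong, that is, $\nabla w_n(t_n)\to0$ in $L^2$. Hence $w_n\to0$ in $C(I;H^1)$. By Lemma \ref{lem:space}(iii), $\psi_n=\psi_0^n+(v_n+w_n)$ converges to $\psi$ in $C(I;\Eb)$.
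\end{proof}

\subsection{Persistence of regularity}\label{sec:regularity}
\begin{proposition}\label{prop:regularity}
If $\Delta\psi_0\in L^2$, then $\partial_t\psi,\Delta\psi\in C([0,T];L^2)$ for all $T<T^*$.
\end{proposition}

\begin{proof}
We use the notation of Section \ref{sec:conservation} and the following consequence of Plancherel's theorem. If $\nabla g,\Delta g\in L^2$, then $\|\nabla g\|_{H^1}^2=\|\nabla g\|_2^2+\|\Delta g\|_2^2$.

\textbf{Step 1: the time derivative.} Since $\nabla\psi_0\in H^1\subset B$, Lemma \ref{lem:N}(ii) shows that $e=\Nc(\psi_0)-\frac12\Delta\psi_0$ belongs to $L^2$. Lemma \ref{lem:stability} applies on $[0,h]$ with $\psi_1=\psi$, $\psi_2\equiv\psi_0$ and this $e$. It gives
\[
 \|\psi(h)-\psi_0\|_2\le C\|e\|_{L^1(0,h;L^2)}\le Ch.
\]
By \eqref{eq:shift}, $w_h=D_h\psi/h$ is bounded in $S([0,T])$. By Lemma \ref{lem:N}(i), $G_h=D_h\Nc(\psi)/h$ is then bounded in $L^q(0,T;B')$. Since $i\partial_tw_h+\frac12\Delta w_h=G_h$, Lemma \ref{lem:strichartz} and \eqref{eq:gain} yield
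\[
 \|U(-t)w_h(t)-U(-s)w_h(s)\|_2\le C|t-s|^{1-\sigma},\qquad s,t\in[0,T],\ |t-s|\le1.
\]
For each $t$, the family $w_h(t)$ is bounded in $L^2$ and tends to $\partial_t\psi(t)$ in $H^{-1}$ as $h\to0$. It therefore converges weakly in $L^2$, and the last inequality passes to the limit. Thus $U(-t)\partial_t\psi(t)$, and with it $\partial_t\psi(t)$, is continuous in $L^2$.

\textbf{Step 2: the Laplacian.} We use the equation in the form
\begin{equation}\label{eq:elliptic}
 \tfrac12\Delta\psi=\Nc(\psi)-i\partial_t\psi.
\end{equation}
By \eqref{eq:gradS}, $\nabla\psi(t)\in B$ for a.e.\ $t\in[0,T]$. At such times, Lemma \ref{lem:N}(ii), Step 1 and \eqref{eq:elliptic} show that $\nabla\psi(t)\in H^1$ and, with \eqref{eq:sobolev},
\[
 \|\nabla\psi(t)\|_{H^1}\le C\bigl(1+\|\nabla\psi(t)\|_B\bigr)\le C\bigl(1+\|\nabla\psi(t)\|_{H^1}^\sigma\bigr).
\]
As $\sigma<1$, we get $\|\nabla\psi(t)\|_{H^1}\le C$ for a.e.\ $t$. The bound extends to every $t\in[0,T]$ because $\nabla\psi$ is continuous in $L^2$. By Lemma \ref{lem:N}(ii),(iii), $\Nc(\psi)$ is now bounded in $H^{1-\sigma}$ and continuous in $H^{-\sigma}$. By interpolation it is continuous in $L^2$, and so is $\Delta\psi$ by \eqref{eq:elliptic}.
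\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
Statement (1) is Proposition \ref{prop:existence} with the paragraph following it, and (2) is in Lemma \ref{lem:solution}. In a metric space, openness and continuity can be tested on sequences, so (3) is Proposition \ref{prop:continuity}. Statements (4) and (5) are Propositions \ref{prop:conservation} and \ref{prop:regularity}.
\end{proof}

\section{Global well-posedness}\label{sec:global}

Along any solution, the gradient controls the growth of the other part of $\En$.

\begin{lemma}\label{lem:mass}
Under Assumption \ref{ass:N}, every maximal solution satisfies
\[
 \|m(\psi(T))\|_2^2\le C\|m(\psi_0)\|_2^2+C\int_0^T\|\nabla\psi(t)\|_2^2\dd t,\qquad 0\le T<T^*,
\]
where $C$ is independent of $\psi$ and $T$.
\end{lemma}

\begin{proof}
The function $f_0(\rho)=(\rho-1)/(\rho+1)$ satisfies Assumption \ref{ass:N}. Let $F_0$, $\Nc_0$ and $V_0$ be the associated objects. Then $F_0(\rho)=\rho-1-2\log\frac{\rho+1}2$ is positive for $\rho\ne1$, and $F_0(|z|^2)/m(z)^2\to1$ both as $|z|\to1$ and as $|z|\to\infty$. Hence $V_0(\phi)$ is comparable to $\|m(\phi)\|_2^2$. Moreover, $\Nc_0$ is globally Lipschitz and vanishes on the unit circle, so
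\[
 \|\Nc_0(\phi)\|_2\le C\|m(\phi)\|_2,\qquad \|\nabla\Nc_0(\phi)\|_2\le C\|\nabla\phi\|_2.
\]
By \eqref{eq:average} and Lemma \ref{lem:N}(iv) for $f_0$,
\[
 V_0(\psi^h(T))-V_0(\psi^h(0))=2\int_0^T\bigl\langle(\partial_t\psi)^h,\Nc_0(\psi^h)\bigr\rangle\dd t.
\]
As $h\to0$, $(\partial_t\psi)^h\to\partial_t\psi$ in $C([0,T];H^{-1})$. The functions $\Nc_0(\psi^h(t))$ are uniformly bounded in $H^1$ and converge to $\Nc_0(\psi(t))$ in $L^2$, hence weakly in $H^1$. Passing to the limit by dominated convergence, we get
\begin{align*}
 V_0(\psi(T))-V_0(\psi_0)
 &=\int_0^T\bigl\langle i\Delta\psi-2i\Nc(\psi),\Nc_0(\psi)\bigr\rangle\dd t\\
 &=-\int_0^T\bigl\langle i\nabla\psi,\nabla\Nc_0(\psi)\bigr\rangle\dd t,
\end{align*}
because $\Nc(z)\overline{\Nc_0(z)}$ is real. The last integrand is at most $C\|\nabla\psi\|_2^2$ in absolute value.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:global}]
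We have $F(|z|^2)\ge-Cm(z)^2$ on $\C$. For $|z|\le2$ this follows from \eqref{eq:ptbound}, and for $|z|\ge2$ from the hypothesis, since $1+|z|^2\le5m(z)^2$ there. Conservation of $\Hc$ and Lemma \ref{lem:mass} give
\[
 \En(\psi(t))\le2\Hc(\psi_0)+C\|m(\psi(t))\|_2^2
 \le2\Hc(\psi_0)+C\En(\psi_0)+C\int_0^t\En(\psi(s))\dd s.
\]
By Gronwall's lemma, $\En(\psi(t))$ grows at most exponentially. The blow-up alternative yields $T^*=\infty$.
\end{proof}

\begin{remark}
Lemma \ref{lem:mass} shows that a solution is global as soon as $\|\nabla\psi(t)\|_2$ stays bounded. For data in $\Eb$, this also recovers the small data result \cite[Theorem 1.8]{AHM}. Let $d=3$ and $f'(1)>0$. Then $F\ge0$ near $1$, so $F(|z|^2)\ge-Cm(z)^6$ by \eqref{eq:ptbound}. By Sobolev's inequality, the continuous function $y(t)=\|\nabla\psi(t)\|_2^2$ satisfies $y\le2\Hc(\psi_0)+C_1y^3$. If $y(0)\le\varepsilon$, $\Hc(\psi_0)\le\varepsilon/4$ and $8C_1\varepsilon^2<1$, then $y$ never reaches $2\varepsilon$, and the solution is global.
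\end{remark}

\end{document}
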